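\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{A short proof of fast-rate risk bounds for sparse online aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study online convex optimization on the $\ell_1$-ball with i.i.d.\ losses. Gaillard and Wintenberger proved that their algorithm SABOA adapts to the sparsity of the optima and to the {\L}ojasiewicz exponent of the risk. We give a short, self-contained proof of this theorem, for the same algorithm. A single supermartingale controls the points of the grid, and the rest of the argument is deterministic. We also show that, in the strongly convex case, the bound on the average risk needs a logarithmic factor that its original statement omits. Finally, the same proof applies to a clipped variant of the algorithm, for which the squared sparsity paid on the border of the ball is replaced by the sparsity itself.
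\end{abstract}

\maketitle

\section{Introduction}

A learner faces random convex losses $\ell_1,\ell_2,\dots$ on $\R^d$, adapted to a filtration $(\cF_t)$. Before round $t$ it selects an $\cF_{t-1}$-measurable point $\hat\theta_{t-1}$ of $\cB_1:=\{\theta:\|\theta\|_1\le1\}$, and it then sees a subgradient $\nabla\ell_t(\hat\theta_{t-1})$. Writing $\E_{t-1}:=\E[\,\cdot\,|\cF_{t-1}]$, we measure its performance against $\theta\in\cB_1$ by the average excess risk
\[
R_T(\theta):=\frac1T\sum_{t=1}^T\E_{t-1}\big[\ell_t(\hat\theta_{t-1})-\ell_t(\theta)\big].
\]
The main result of Gaillard and Wintenberger \cite[Theorem~3.4]{GW18} concerns i.i.d.\ losses whose risk has $d_0$-sparse minimizers and a {\L}ojasiewicz exponent $\beta\in[0,1]$. Up to logarithms in $T$, their algorithm SABOA attains the rate $(d_0\ln d/T)^{1/(2-\beta)}$ when the minimizers stay away from the border of $\cB_1$, and the same rate with $d_0^2$ in general. The algorithm knows neither $d_0$ nor $\beta$, and the minimizer need not be unique. Our purpose is to prove this result simply.

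\para{Related work}
SABOA is built on Bernstein Online Aggregation (BOA) \cite{W17}, in a form that coincides with Squint \cite{KE15}. The fact that the total weight of these algorithms cannot increase comes from those papers, and rests on an inequality used in \cite{CMS07}. Koolen, Gr\"unwald and van Erven \cite{KGE16} derive fast rates for Squint from an exponential moment of the regret against the best expert, corrected by its square. We use a similar moment for every point of the grid, with a compensator in the style of Freedman \cite{F75}. The stochastic analysis of BOA was later extended to unbounded gradients in \cite{W24}, by combining two martingale inequalities as in \cite{GW18}.

Restart schemes for sparse stochastic optimization appear in \cite{ANW12,GW17,JKT20}. They give rates linear in $d_0$ for a unique minimizer with quadratic growth. For the theorem on SABOA, we know of no proof other than the one in \cite{GW18}.

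\para{Contributions and outline of the paper}
The proof in \cite{GW18} imports a regret bound for BOA, tunes its learning rate in three regimes, and transfers it to the comparator. It then imports two martingale inequalities, applies Young's inequality twice, and tunes a second parameter according to $\beta$. Lastly it runs an induction on a pseudo-distance, which is controlled by three geometric lemmas.

We do the probability first, before any comparator is chosen. In Section~\ref{sec:finite}, each weight of BOA serves as the denominator of a supermartingale. Since the weights are bounded, this directly compares the conditional mean of the regret with its conditional second moment. In Section~\ref{sec:ball}, the triangle inequality extends the comparison to the whole ball, and an induction on the risk itself concludes. The geometry reduces to one short lemma, in which the mixing weight is chosen to undo the dilation performed by SABOA.

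From \cite{GW18} we keep the algorithm, the idea of writing an optimum as a mixture of a grid point and another point of the ball, the estimate for hard truncation, and the use of the {\L}ojasiewicz inequality between sessions. Everything we use is proved below. In summary, we give
\begin{itemize}[label={-},nosep,leftmargin=15pt]
\item a self-contained proof of the risk bound for SABOA (Theorem~\ref{thm:main});
\item an example showing that its original statement needs a logarithmic correction at $\beta=1$ (Proposition~\ref{prop:lower});
\item a clipped algorithm that pays $d_0$ rather than $d_0^2$ on the border (Theorem~\ref{thm:clip}).
\end{itemize}
The first item does not depend on the other two. Throughout, $\lesssim$ hides universal constants only.

\section{Finite reference set}\label{sec:finite}

Fix a horizon $T\ge4$ and a gradient bound $G$. As in \cite{GW18}, assume that $E:=4G/3\ge1$ and use the learning rates
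\[
\Lambda:=\big\{e^{-j}/E:\ j\in\mathbb N,\ 1\le j\le\ln(ET^2)\big\}.
\]

\begin{algorithm}[ht]
\caption{BOA/Squint with uniform prior}\label{alg:boa}
\textbf{Input:} a finite grid $\Theta_0\subset\cB_1$ (repetitions are allowed).\\
\textbf{Initialization:} $w_0(u,\eta):=1$ for all $(u,\eta)\in\Theta_0\times\Lambda$.\\
For $t=1,\dots,n$:
\begin{itemize}[label={--},nosep]
\item predict $\hat\theta_{t-1}:=\sum_{u,\eta}\eta\,w_{t-1}(u,\eta)\,u\big/\sum_{u,\eta}\eta\,w_{t-1}(u,\eta)$;
\item receive $g_t\in\R^d$ and set $r_t(\theta):=g_t^\top(\hat\theta_{t-1}-\theta)$;
\item update $w_t(u,\eta):=w_{t-1}(u,\eta)\exp\big(\eta r_t(u)-\eta^2r_t(u)^2\big)$.
\end{itemize}
\end{algorithm}

In this section $(g_t)$ is any adapted sequence with $\|g_t\|_\infty\le G$. We describe a run of Algorithm~\ref{alg:boa} by two random functions on $\cB_1$:
\[
L(\theta):=\frac1n\sum_{t=1}^n\E_{t-1}[r_t(\theta)],
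\qquad
\sigma(\theta):=\Big(\frac1n\sum_{t=1}^n\E_{t-1}[r_t(\theta)^2]\Big)^{1/2}.
\]
Note that $L$ is affine and that $\sigma\le2G$.

\begin{theorem}\label{thm:finite}
Let $n\le T$, $a\ge1$ and $\tau:=\sqrt{a/n}$. Suppose that $\Theta_0$ is $\cF_0$-measurable and has at most $K$ points. With probability at least $1-(K|\Lambda|)^2e^{-a}$,
\begin{equation}\label{eq:grid}
L(u)\le7\tau\sigma(u)+4G\tau^2\qquad\text{for all }u\in\Theta_0.
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:finite}, contains the only concentration argument of the paper.

\section{Online optimization in the \texorpdfstring{$\ell_1$}{l1}-ball}\label{sec:ball}

\subsection{From a fixed grid to the whole ball}

The \emph{corners} of $\cB_1$ are the $2d$ signed coordinate vectors.

\begin{proposition}\label{prop:mix}
Suppose that $\Theta_0$ contains the corners and that \eqref{eq:grid} holds. If $\theta=(1-\epsilon)u+\epsilon v$ with $u\in\Theta_0$, $v\in\cB_1$ and $\epsilon\in[0,1]$, then
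\[
L(\theta)\le7\tau\sigma(\theta)+28G\tau\epsilon+4G\tau^2.
\]
\end{proposition}

\begin{proof}
The affine function $L$ is maximal at a corner, so $L(v)\le14G\tau+4G\tau^2$. Since $(1-\epsilon)r_t(u)=r_t(\theta)-\epsilon r_t(v)$, the triangle inequality gives $(1-\epsilon)\sigma(u)\le\sigma(\theta)+2G\epsilon$. Insert these two bounds and \eqref{eq:grid} into $L(\theta)=(1-\epsilon)L(u)+\epsilon L(v)$.
\end{proof}

\subsection{Sparse fast-rate risk bound for i.i.d.\ data}

From now on the losses are i.i.d., with $\ell_t$ independent of $\cF_{t-1}$. Let $F:=\E[\ell_1]$ be the risk, $\Theta^*$ its set of minimizers over $\cB_1$, and $\Delta:=F-\min_{\cB_1}F$.

\para{The assumptions}
They are those of \cite{GW18}, with parameters $\alpha>0$, $\mu\in(0,1]$ and $\beta\in[0,1]$.
\begin{enumerate}[label={(A\arabic*)}]
\item \emph{Lipschitz loss.} Almost surely, $\|\nabla\ell_1(\theta)\|_\infty\le G$ for all $\theta\in\cB_1$.
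\item \emph{Weak exp-concavity.} For all $\theta,\theta'\in\cB_1$, the variable $r:=\nabla\ell_1(\theta)^\top(\theta-\theta')$ satisfies
\[
F(\theta)-F(\theta')\le\E[r]-\E\big[(\alpha r^2)^{1/\beta}\big].
\]
\item \emph{{\L}ojasiewicz inequality.} For each $\theta\in\cB_1$, some $\theta^*\in\Theta^*$ satisfies $\mu\|\theta-\theta^*\|_2^2\le\Delta(\theta)^\beta$.
\end{enumerate}
For $\beta=0$, we read (A2) as $\alpha r^2\le1$ almost surely, and we set $0^0=1$.

\para{Algorithm and risk bound}
Let $y\in\cB_1$. Its hard truncation $[y]_k$ keeps $k$ coordinates of largest magnitude and sets the others to zero. Its soft thresholding is $S_h(y)_j:=\sign(y_j)(|y_j|-h)_+$. The grid $\cG_i(y)$ consists of the corners, the truncations $[y]_1,\dots,[y]_d$, and the dilated points
\begin{equation}\label{eq:dilated}
\min\big\{1,\|S_h(y)\|_1+2kh\big\}\,\frac{S_h(y)}{\|S_h(y)\|_1}
\end{equation}
for $h\in\{1,\frac12,\dots,2^{-i}\}$ and $k\in\{1,2,4,\dots,2^{\lfloor\log_2d\rfloor},d\}$, with $0/0=0$.

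\begin{algorithm}[ht]
\caption{SABOA \cite{GW18}}\label{alg:saboa}
\textbf{Initialization:} $\bar\theta^{(-1)}:=0$.\\
For each session $i=0,1,\dots$, made of the rounds $2^i\le t<2^{i+1}$:
\begin{itemize}[label={--},nosep]
\item run Algorithm~\ref{alg:boa} afresh on the grid $\cG_i(\bar\theta^{(i-1)})$, with $g_t:=\nabla\ell_t(\hat\theta_{t-1})$;
\item let $\bar\theta^{(i)}$ be the mean of the $2^i$ predictions of the session.
\end{itemize}
\end{algorithm}

Round $T$ belongs to session $I:=\lfloor\log_2T\rfloor$. In the analysis we let this session run to its end. Up to session $I$, the grids have at most $K:=5d(I+1)$ points. The average excess risk of session $i$ is
\[
\rho_i:=2^{-i}\sum_{2^i\le t<2^{i+1}}\Delta(\hat\theta_{t-1}).
\]

\begin{theorem}[Gaillard and Wintenberger]\label{thm:main}
Assume (A1--3). Let $d_0\in\{1,\dots,d\}$ and $\gamma\in[0,1]$ be such that $\|\theta^*\|_0\le d_0$ and $\|\theta^*\|_1\le1-\gamma$ for all $\theta^*\in\Theta^*$. For $x>0$, set
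\[
\kappa:=d_0\wedge\frac{\sqrt{d_0}}{\gamma},\qquad
H:=\frac1\alpha+\frac{G^2\kappa^2}{\mu},\qquad
a:=x+\ln(I+1)+2\ln(K|\Lambda|).
\]
With probability at least $1-e^{-x}$, Algorithm~\ref{alg:saboa} satisfies
\begin{equation}\label{eq:session}
\rho_i\le b_i:=\Big(\frac{10^6aH}{2^i}\Big)^{\frac1{2-\beta}}\qquad\text{for all }0\le i\le I,
\end{equation}
and, for all $\theta^*\in\Theta^*$,
\begin{equation}\label{eq:main}
R_T(\theta^*)\lesssim c_{\beta,T}\left(\frac{\ln d+\ln\ln(GT)+x}{T}\Big(\frac1\alpha+\frac{G^2}{\mu}\Big(d_0^2\wedge\frac{d_0}{\gamma^2}\Big)\Big)\right)^{\frac1{2-\beta}},
\end{equation}
where $c_{\beta,T}:=(1-\beta)^{-1}\wedge\ln T$.
\end{theorem}

\begin{proof}[Sketch of proof]
Suppose that $\rho_{i-1}\le2b_i$. By (A3), $\bar\theta^{(i-1)}$ is within distance $\delta=(2b_i^\beta/\mu)^{1/2}$ of an optimum $\theta^*$. By Lemma~\ref{lem:geometry}, Proposition~\ref{prop:mix} applies to $\theta^*$ with $\epsilon\le16\kappa\delta$. As (A2) gives $\alpha\sigma(\theta^*)^2\le L(\theta^*)^\beta$, this bounds $L(\theta^*)$ in terms of itself, and forces $\rho_i\le L(\theta^*)\le b_i$. Appendix~\ref{app:main} has the complete proof.
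\end{proof}

We now compare this statement with the one printed in \cite{GW18}.

\emph{The factor $c_{\beta,T}$.} For each fixed $\beta<1$ it is bounded by a constant. For every $\beta$, including $\beta=1$, the mean $\bar\theta^{(i)}$ of the last completed session has an excess risk bounded as in \eqref{eq:main} without this factor, because $\Delta(\bar\theta^{(i)})\le\rho_i$ and $2^i>T/4$. The statement in \cite{GW18} omits the factor for $R_T$ as well. Its proof, however, ends by summing a bound like \eqref{eq:session} over the sessions, and that sum produces $c_{\beta,T}$. A classical Bayesian computation (Appendix~\ref{app:lower}) shows that a correction is unavoidable.

\begin{proposition}\label{prop:lower}
Let $d=1$ and $\ell_t(\theta)=(\theta-Y_t)^2$, with $Y_t$ i.i.d.\ Bernoulli of mean $p$. Then $\Theta^*=\{p\}$, and (A1--3) hold for all $\beta\in(0,1]$ with $G=4$, $\alpha=1/64$ and $\mu=1/4$. For every learner and every $T$, some $p\in[0,1]$ gives $\E[R_T(p)]\ge\ln(T/2)/(6T)$.
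\end{proposition}

If \eqref{eq:main} held at $\beta=1$ without $c_{\beta,T}$, integrating over $x$ would give $\E[R_T(p)]\lesssim\ln\ln(4T)/T$, a contradiction. Letting $\beta\uparrow1$ at fixed $T$ also rules out a constant that is uniform over $\beta<1$.

\emph{The case $\Theta^*=\{0\}$.} We take $d_0\ge1$ only to ensure that $H\ge G^2$. If $\Theta^*=\{0\}$ and $\alpha\le G^{-2}$, the proof also works with $d_0=0$: every grid contains $0$, so one takes $\epsilon=0$.

\subsection{Optima on the border of the ball}

Soft thresholding, and with it the factor $d_0^2$, is needed only for optima near the border. Both disappear if we aggregate in the ball of radius $2$ and return to $\cB_1$ by the constraint-set reduction of Cutkosky and Orabona \cite{CO18}. That reduction was previously combined with second-order bounds in \cite{MKE19}, in a Euclidean setting.

\begin{algorithm}[ht]
\caption{Clipped SABOA}\label{alg:clip}
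\textbf{Initialization:} $\bar\theta^{(-1)}:=0$.\\
In session $i$, start Algorithm~\ref{alg:boa} afresh, with $4G$ in place of $G$, on the grid made of the corners and of $[\bar\theta^{(i-1)}/2]_k$, $1\le k\le d$. At each round $t$ of the session:
\begin{itemize}[label={--},nosep]
\item let $z_t$ be twice its output, and predict $\hat\theta_{t-1}:=z_t/\max\{1,\|z_t\|_1\}$;
\item set $\nu_t:=\sign(z_t)$ if $\|z_t\|_1>1$, and $\nu_t:=0$ otherwise;
\item send it the vector $g_t:=2\big(\nabla\ell_t(\hat\theta_{t-1})+G\nu_t\big)$.
\end{itemize}
Let $\bar\theta^{(i)}$ be the mean of the predictions $\hat\theta_{t-1}$ of the session.
\end{algorithm}

\begin{theorem}\label{thm:clip}
Assume (A1--3), and let $d_0\in\{1,\dots,d\}$ bound $\|\theta^*\|_0$ on $\Theta^*$. For $x>0$, with probability at least $1-e^{-x}$, Algorithm~\ref{alg:clip} satisfies, for all $\theta^*\in\Theta^*$,
\[
R_T(\theta^*)\lesssim c_{\beta,T}\left(\frac{\ln d+\ln\ln(GT)+x}{T}\Big(\frac1\alpha+\frac{G^2d_0}{\mu}\Big)\right)^{\frac1{2-\beta}}.
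\]
\end{theorem}

The proof is in Appendix~\ref{app:clip}.

\section*{Conclusion}

The guarantee of SABOA follows deterministically from the inequality \eqref{eq:grid} at the points of its grids. Since this inequality involves no optimum, the optimum used in the analysis may change freely from one session to the next. The squared sparsity can be removed by clipping. We do not know whether the term $1/\alpha$ can also be removed, at the same computational cost and with the same adaptivity.

\appendix

\section{A property of the thresholded grid}

\begin{lemma}\label{lem:geometry}
Let $d_0,\gamma,\kappa$ be as in Theorem~\ref{thm:main}. Let $y,\theta\in\cB_1$ with $\|\theta\|_0\le d_0$ and $\|\theta\|_1\le1-\gamma$, and let $\delta\ge\max\{\|y-\theta\|_2,2^{-i}\}$. Then $\theta=(1-\epsilon)u+\epsilon v$ for some $u\in\cG_i(y)$, $v\in\cB_1$ and $0\le\epsilon\le1\wedge16\kappa\delta$. If $\gamma\ge1/2$, one can take $u=[y]_{d_0}$.
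\end{lemma}

\begin{proof}
It suffices to obtain $\|\theta-(1-\epsilon)u\|_1\le\epsilon$. The value $\epsilon=1$ works for every $u$, so assume that $16\kappa\delta<1$. Put $\gamma':=1-\|\theta\|_1\ge\gamma$.

\emph{Case 1: $\gamma'\ge1/(2\sqrt{d_0})$.} This covers $\gamma\ge1/2$. The point $u:=[y]_{d_0}$ is a nearest $d_0$-sparse vector to $y$, so $\|u-\theta\|_2\le2\delta$. As $u-\theta$ is $2d_0$-sparse, $\|u-\theta\|_1\le3\sqrt{d_0}\,\delta$. Take $\epsilon:=3\sqrt{d_0}\,\delta/\gamma'\le6\kappa\delta$. Then
\[
\|\theta-(1-\epsilon)u\|_1\le\|\theta-u\|_1+\epsilon\|\theta\|_1\le\epsilon\gamma'+\epsilon(1-\gamma')=\epsilon.
\]

\emph{Case 2: $\gamma'<1/(2\sqrt{d_0})$.} Now $\|\theta\|_1>1/2$ and $\kappa=d_0$. Choose $h\in(\delta,2\delta]$ and $k\in[d_0,2d_0]$ in \eqref{eq:dilated}, and let $s:=S_h(y)$. Since $\|y-\theta\|_\infty\le h$, each $s_j$ lies between $0$ and $\theta_j$, within $2h$ of $\theta_j$. Therefore
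\[
\|\theta-s\|_1=\|\theta\|_1-\|s\|_1\le2kh\le8d_0\delta<1/2.
\]
Hence $s\ne0$, and the dilated point $u$ has norm $N:=\min\{1,\|s\|_1+2kh\}\ge\|\theta\|_1$. Undo the dilation by taking $\epsilon:=1-\|s\|_1/N$, so that $(1-\epsilon)u=s$. Then $\|\theta-s\|_1\le N-\|s\|_1=\epsilon N\le\epsilon$, and $\epsilon\le2kh/N\le16d_0\delta$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

We work conditionally on $\cF_0$. For $|\xi|\le3/5$,
\begin{equation}\label{eq:elementary}
e^{\xi-\xi^2}\le1+\xi
\qquad\text{and}\qquad
e^{\xi^2-\xi}\le1-\xi+4\xi^2.
\end{equation}
Indeed, $\ln(1+\xi)-\xi+\xi^2$ has derivative $\xi(1+2\xi)/(1+\xi)$, so its minimum is at $0$ or at $-3/5$, and it is nonnegative at both. The second inequality follows from $e^z\le1+z+z^2$ for $z=\xi^2-\xi\le1$. Both apply to $\xi=\eta r_t(u)$, since $|\eta r_t(u)|\le2G/(eE)<3/5$.

\emph{The weights are bounded.} The prediction is defined so that $\sum_{u,\eta}w_{t-1}(u,\eta)\,\eta r_t(u)=0$. By the first inequality in \eqref{eq:elementary}, the total weight does not increase. Hence $w_n(u,\eta)\le K|\Lambda|$.

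\emph{The supermartingale.} Fix $(u,\eta)$ and put $\xi_t:=\eta r_t(u)$. The second inequality in \eqref{eq:elementary} gives $\E_{t-1}[e^{\xi_t^2-\xi_t}]\le\exp(-\E_{t-1}[\xi_t-4\xi_t^2])$. Thus
\[
\frac1{w_t(u,\eta)}\exp\Big(\sum_{s\le t}\E_{s-1}[\xi_s-4\xi_s^2]\Big)
\]
is a supermartingale started at $1$. The bound on $w_n$ then yields
\[
\E\Big[\exp\big(n\eta L(u)-4n\eta^2\sigma(u)^2\big)\Big]\le K|\Lambda|.
\]
By Markov's inequality and a union bound, with probability at least $1-(K|\Lambda|)^2e^{-a}$,
\begin{equation}\label{eq:alleta}
L(u)\le4\eta\sigma(u)^2+\tau^2/\eta\qquad\text{for all }(u,\eta)\in\Theta_0\times\Lambda.
\end{equation}

\emph{The learning rate.} Let $\eta^*:=\tau/(\sigma(u)+E\tau)$. Then $1\le1/(E\eta^*)\le1+\frac32\sqrt T\le T^2/e$, so some $\eta\in\Lambda$ lies in $[\eta^*/e,\eta^*]$. For this $\eta$, \eqref{eq:alleta} gives
\[
L(u)\le4\tau\sigma(u)+e\tau\big(\sigma(u)+E\tau\big)\le7\tau\sigma(u)+4G\tau^2,
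\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $L_i$ and $\sigma_i$ for the functions $L$ and $\sigma$ of session $i$. By Theorem~\ref{thm:finite} and the choice of $a$, with probability at least $1-e^{-x}$ the inequality \eqref{eq:grid} holds in all sessions $i\le I$, with $\tau^2=a/2^i$. We work on this event.

\emph{Step 1: consequences of the assumptions.} Take $\theta'=\theta^*\in\Theta^*$ in (A2). The left side is nonnegative, so Jensen's inequality gives $\alpha\E[r^2]\le\E[r]^\beta$. Convexity and (A1) give $\Delta(\theta)\le\E[r]\le2G$. Apply these facts at $\theta=\hat\theta_{t-1}$ and average over session $i$, using the concavity of $z\mapsto z^\beta$:
\begin{equation}\label{eq:bernstein}
0\le\rho_i\le2G,\qquad\rho_i\le L_i(\theta^*),\qquad\alpha\sigma_i(\theta^*)^2\le L_i(\theta^*)^\beta\qquad\text{for all }\theta^*\in\Theta^*.
\end{equation}
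For $i\ge1$, convexity also gives $\Delta(\bar\theta^{(i-1)})\le\rho_{i-1}$. So, by (A3),
\begin{equation}\label{eq:loja}
\mu\|\bar\theta^{(i-1)}-\theta^*\|_2^2\le\rho_{i-1}^\beta\qquad\text{for some }\theta^*\in\Theta^*.
\end{equation}
The losses play no further role.

\emph{Step 2: induction.} We prove $\rho_i\le b:=b_i$, assuming \eqref{eq:session} for the earlier sessions. This is clear if $b\ge2G$, so let $b<2G$. Since $H\ge G^2$ and $2G\ge1$,
\[
10^6G^2\tau^2\le10^6H\tau^2=b^{2-\beta}\le2Gb,
\qquad\text{hence}\qquad
G\tau^2\le2\cdot10^{-6}\,b.
\]
In particular $2^{-i}\le\tau^2<1\wedge b$, and so $i\ge1$.

By induction, $\rho_{i-1}\le b_{i-1}\le2b$. The optimum $\theta^*$ in \eqref{eq:loja} is therefore within distance $\delta:=(2b^\beta/\mu)^{1/2}$ of $\bar\theta^{(i-1)}$, and $\delta\ge1\wedge b\ge2^{-i}$. By Lemma~\ref{lem:geometry}, Proposition~\ref{prop:mix} applies to $\theta^*$ with $\epsilon\le16\kappa\delta$. Put $M:=\max\{L_i(\theta^*),b\}$. Using \eqref{eq:bernstein} and $28\cdot16\sqrt2\le634$, we get
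\begin{align*}
L_i(\theta^*)
&\le7\tau\sqrt{M^\beta/\alpha}+634\,\tau G\kappa\sqrt{M^\beta/\mu}+4G\tau^2\\
&\le641\,\tau\sqrt H\,M^{\beta/2}+4G\tau^2\\
&\le0.641\,b^{1-\beta/2}M^{\beta/2}+8\cdot10^{-6}\,b\;<\;M.
\end{align*}
Thus $M=b$, and $\rho_i\le L_i(\theta^*)<b$. This proves \eqref{eq:session}.

\emph{Step 3: summation.} Let $q:=(1-\beta)/(2-\beta)$. As $\Delta\ge0$ and $2^I\le T$,
\[
R_T(\theta^*)\le\frac1T\sum_{i=0}^I2^ib_i\le\Big(\frac{10^6aH}{T}\Big)^{\frac1{2-\beta}}\sum_{j=0}^I2^{-jq}.
\]
The last sum is at most $(I+1)\wedge\frac4{1-\beta}$, because $1-2^{-q}\ge q/2\ge(1-\beta)/4$. Since $a\lesssim\ln d+\ln\ln(GT)+x$, we obtain \eqref{eq:main}. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

On $[-1,1]$ we have $|\ell_t'|\le4$ and $\Delta(\theta)=(\theta-p)^2$. In (A2), $\E[r]-F(\theta)+F(\theta')=(\theta-\theta')^2$, whereas $\alpha r^2\le(\theta-\theta')^2/4\le1$. So (A2) holds. Assumption (A3) follows from $\Delta/4\le(\Delta/4)^\beta\le\Delta^\beta$.

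Draw $p$ uniformly from $[0,1]$. After $n$ rounds, the number $k$ of ones is uniform on $\{0,\dots,n\}$, and the posterior of $p$ is $\mathrm{Beta}(k+1,n-k+1)$. The mean squared error of any estimator is at least the expected posterior variance, so
\[
\E[(\hat\theta_n-p)^2]\ge\frac1{n+1}\sum_{k=0}^n\frac{(k+1)(n-k+1)}{(n+2)^2(n+3)}=\frac1{6(n+2)}.
\]
Summing over $0\le n<T$ gives the claimed bound on average over $p$, and hence for some $p$. \qed

\subsection{Proof of Theorem~\ref{thm:clip}}\label{app:clip}

Let $r_t$, $L_i$ and $\sigma_i$ refer to the inner runs of Algorithm~\ref{alg:boa}, which receive vectors with $\|g_t\|_\infty\le4G$. Let $\rho_i$ still be the average excess risk of the predictions $\hat\theta_{t-1}$. We check \eqref{eq:bernstein} and \eqref{eq:loja} after the substitution
\[
\big(G,\ \alpha,\ \gamma,\ \Theta^*,\ \bar\theta^{(i-1)}\big)\ \longrightarrow\ \big(4G,\ \tilde\alpha,\ \tfrac12,\ \Theta^*/2,\ \bar\theta^{(i-1)}/2\big),
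\qquad\frac1{\tilde\alpha}:=\frac2\alpha+32G^2.
\]
The inequality \eqref{eq:loja} still holds, since halving reduces distances. For \eqref{eq:bernstein}, fix $\theta^*\in\Theta^*$ and write $r_t(\theta^*/2)=r_t^\circ+\zeta_t$, where
\[
r_t^\circ:=\nabla\ell_t(\hat\theta_{t-1})^\top(\hat\theta_{t-1}-\theta^*),
\qquad
\zeta_t:=\nabla\ell_t(\hat\theta_{t-1})^\top(z_t-\hat\theta_{t-1})+G\nu_t^\top(z_t-\theta^*).
\]
If $N:=\|z_t\|_1\le1$, then $\zeta_t=0$. Otherwise $1<N\le2$, the first term of $\zeta_t$ is at most $G(N-1)$ in absolute value, and the second lies in $[G(N-1),G(N+1)]$. In both cases $0\le\zeta_t\le4G$.

Let $A$ and $Z$ be the averages over session $i$ of $\E_{t-1}[r_t^\circ]$ and $\E_{t-1}[\zeta_t]$. By Step~1 of Appendix~\ref{app:main}, $0\le\rho_i\le A\le2G$, and the average of $\E_{t-1}[(r_t^\circ)^2]$ is at most $A^\beta/\alpha$. Hence $\rho_i\le A+Z=L_i(\theta^*/2)$. Moreover, as $0\le Z\le4G$ and $4G\ge1$,
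\[
\sigma_i(\theta^*/2)^2\le\frac{2A^\beta}\alpha+8GZ\le\frac{2A^\beta}\alpha+32G^2Z^\beta\le\frac{L_i(\theta^*/2)^\beta}{\tilde\alpha}.
\]
This proves \eqref{eq:bernstein}. With $\gamma=1/2$, Lemma~\ref{lem:geometry} uses only a hard truncation, which the grid contains, and $\kappa\le2\sqrt{d_0}$. Theorem~\ref{thm:finite} and Steps~2 and~3 of Appendix~\ref{app:main} therefore apply unchanged, with
\[
H\le\frac2\alpha+32G^2+\frac{64G^2d_0}{\mu}\lesssim\frac1\alpha+\frac{G^2d_0}{\mu}.
\]
This gives the stated bound. \qed

\end{document}
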